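\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\lk{\mathrm{lk}}
\def\setminus{\smallsetminus}

\begin{document}

\title[Extending knot group quotients by gluing]{Extending Quotients of Knot Groups\\ by Gluing along Seifert Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a surjection from the group of a knot $K\subseteq S^3$ to a dihedral group $D_n$. Kjuchukova and Orr proved that $\rho$ extends over the complement of an orientable surface in $B^4$ exactly when the symmetrized self-linking number of a characteristic knot is divisible by $n^2$. We give a short proof in which both directions start from van Kampen's theorem. For necessity, the characteristic knot yields a closed surface, in a double branched cover, whose homology class is divisible by $n$. For sufficiency, we write a rotation as a product of two reflections. The same gluing lemma shortens the proof of their existence theorem for general groups.
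\end{abstract}
\maketitle

\part*{Introduction}

\section{The extension question}

This paper gives short proofs of the answers found by Kjuchukova and Orr~\cite{KO} to the following question.

\begin{question}\label{q}
Let $K\subseteq S^3$ be a knot and $\rho\colon\pi_1(S^3\setminus K)\twoheadrightarrow G$ a surjection. When is there a connected, oriented, smooth or locally flat surface $F\subseteq B^4$, with $\partial F=K$, such that $\rho$ factors through $\pi_1(B^4\setminus F)$?
\end{question}

If $\rho$ factors in this way, we say that it \emph{extends over} $F$. The extension is automatically surjective.

For general groups, the answer in~\cite{KO} is the $G$-Surface Theorem, which we prove in Part~I as Theorem~\ref{thm:G}. For the dihedral group $D_n$ of order $2n$, where $n$ is necessarily odd, the answer is a congruence. We prove it in Part~II.

\begin{theorem}[Kjuchukova--Orr]\label{thm:main}
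Let $\rho\colon\pi_1(S^3\setminus K)\twoheadrightarrow D_n$ be a surjection. Fix a Seifert surface $S$ for $K$, with Seifert matrix $V$, and a mod~$n$ characteristic knot $\beta\subseteq\mathring S$ corresponding to $\rho$ $($Definition~\ref{def:char}$)$. An orientable, locally flat surface $F\subseteq B^4$ with boundary $K$ over which $\rho$ extends exists if and only if
\begin{equation}\label{eq:cong}
[\beta]^T(V+V^T)[\beta]\equiv 0\pmod{n^2}.
\end{equation}
\end{theorem}

The modulus $n^2$ has a direct explanation. Given $F$, the left side of~\eqref{eq:cong} is the self-intersection of a homology class in a closed $4$-manifold, and that class is divisible by $n$. The argument applies without change to non-orientable surfaces and to other ambient $4$-manifolds; see Theorem~\ref{thm:equiv}.

\subsection{Motivation and earlier work}

In~\cite{KO}, the necessity of~\eqref{eq:cong} is proved by way of a class in $H_3(\Z_n)$, maps to lens spaces, the torsion linking form of the double branched cover of $K$, and the expression of that form by a Seifert matrix. Sufficiency is proved using Lagrange's four-square theorem, a Seifert solid, and a theory of characteristic surfaces in $B^4$. Our proof uses none of these, and it quotes no result of~\cite{KO}.

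We do keep two ideas from~\cite[\S6]{KO}: stabilizing $S$ to untwist $\beta$, and the shape of the surface $F$. We need one handle in place of four, and we obtain the extension over $F$ by a different, direct argument. In Part~I we follow the Pontryagin--Thom outline of~\cite[\S3.2]{KO}, replacing its five-dimensional handle argument by a modification inside a ball. A proof of necessity by characteristic classes, due to Shaneson, is mentioned in~\cite{KO}; we have not seen it.

Characteristic knots, and their use in extending a dihedral cover with a singular branching set, go back to Cappell and Shaneson~\cite{CS}. The residue of $\frac1n[\beta]^T(V+V^T)[\beta]$ modulo $n$ is Moskovich's coloured untying invariant~\cite{Mo}. For prime $n$, Litherland and Wallace~\cite{LW} interpreted it as a bordism invariant, which gives another route to necessity in that case. Kricker and Moskovich~\cite{KM} showed that it classifies dihedral knots up to surgery in $\ker\rho$. For $n=3$, a related classification of colored links up to reconnection is given in~\cite{ARM}.

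The ingredients of our argument are classical. The relation between cyclic branched covers and divisibility of homology classes appears in~\cite{Ro}. Algebraic geometers apply it to dihedral covers by taking the difference of the two lifts of a curve to a double cover~\cite{To,ACT}, as we do with a surface. Our self-intersection count is the familiar one for a pushed-in spanning surface~\cite{GL}. The homomorphism in Section~\ref{sec:extension} factors through the usual map from the group of a boundary link to a free group~\cite{Gu}.

\subsection{Plan of the paper}

Section~\ref{sec:glue} contains the gluing lemma, and Section~\ref{sec:G} treats general groups. Sections~\ref{sec:criterion} and~\ref{sec:construct} prove the two directions of Theorem~\ref{thm:main}; they do not depend on Section~\ref{sec:G}. Section~\ref{sec:app} derives other forms of the criterion.

\part*{Part I. Gluing and general groups}

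\section{Gluing homomorphisms}\label{sec:glue}

We fix conventions and record the form of van Kampen's theorem used throughout.

Knots and surfaces in $S^3$ are smooth, and Seifert surfaces are connected and oriented. A properly embedded surface in a $4$-manifold is locally flat and, after attaching a collar, a product near the boundary. We round corners without comment. We use three standard consequences of duality.

\begin{enumerate}[(A)]
\item Linking with a properly embedded oriented surface $Y\subseteq B^4$ defines a homomorphism $\pi_1(B^4\setminus Y)\to\Z$. It restricts to linking with $\partial Y$ in $S^3$, and it is the abelianization if $Y$ is connected.
\item If $Y$ is a locally flat surface which is a closed subset of a $4$-manifold $Z$, then $H_1(Z)$ is the quotient of $H_1(Z\setminus Y)$ by the meridians of $Y$.
\item A link in $S^3$ has connected complement, and so does a compact surface in $S^3$ without closed components.
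\end{enumerate}

\begin{lemma}\label{lem:glue}
Let $Z$ be the union of two connected $4$-manifolds $Z_1,Z_2$ along a common boundary component $S^3$. Let $Y_i\subseteq Z_i$ be properly embedded surfaces, possibly empty or disconnected. Let $P\subseteq S^3$ be a link, or a compact surface without closed components, which contains $(Y_1\cup Y_2)\cap S^3$. If two homomorphisms $\pi_1(Z_i\setminus Y_i)\to G$ agree on $\pi_1(S^3\setminus P)$, then they have a common extension
\[
\pi_1\bigl(Z\setminus(Y_1\cup P\cup Y_2)\bigr)\to G.
\]
\end{lemma}

\begin{proof}
Deleting boundary points does not change the homotopy type of a manifold, so $Z_i\setminus(Y_i\cup P)\simeq Z_i\setminus Y_i$. The two spaces $Z_i\setminus(Y_i\cup P)$ meet in $S^3\setminus P$, which is connected and bicollared in their union. Apply van Kampen's theorem.
\end{proof}

\section{$G$-surfaces}\label{sec:G}

We recall the definitions of~\cite{KO}, prove the $G$-Surface Theorem, and deduce the answer to Question~\ref{q} for taut groups.

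\subsection{Definitions}

A \emph{based group} is a pair $(G,m)$ such that $\langle m\rangle\subseteq G$ maps isomorphically onto $G^{ab}$. A \emph{$G$-knot} is an oriented knot $K$ with a surjection $\rho\colon\pi_1(S^3\setminus K)\to G$ sending a chosen meridian to $m$ and the $0$-framed longitude to $1$.

Let $KG=BG\cup_m B^2$ be the result of attaching a $2$-cell to $BG=K(G,1)$ along $m$. A $G$-knot determines a map $\theta\colon S^3\to KG$. On the $0$-framed neighborhood $K\times B^2$ it is the projection to the $2$-cell, and on the knot exterior $E_K$ it is a map to $BG$ inducing $\rho$. Put $\Theta_\rho(K)=[\theta]\in\pi_3(KG)$.

A locally flat surface in a $4$-manifold has a normal bundle extending a given one on its boundary~\cite[\S9.3]{FQ}. A \emph{push-off} is a section of the normal circle bundle. If $F\subseteq B^4$ is connected and oriented with boundary $K$, this bundle is trivial and its sections differ by elements of $H^1(F)$. So there is a push-off, unique up to homotopy, all of whose loops have linking number zero with $F$. It is called the \emph{longitude} of $F$.

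\begin{definition}
Such a surface $F$ is a \emph{$G$-surface} if $\rho$ has an extension $\bar\rho$ over $F$ which kills all loops in the longitude.
\end{definition}

It is enough that $\bar\rho$ kill all loops in some push-off. Indeed, if such a loop has linking number $j$ with $F$, then $m^j$ is trivial in $G^{ab}$, and hence in $G$. The corresponding loop in the longitude differs from it by the $j$-th power of a meridian, so it is killed too.

\subsection{The existence theorem}

\begin{theorem}[The $G$-Surface Theorem of Kjuchukova--Orr]\label{thm:G}
If a $G$-knot $K$ bounds a locally flat $G$-surface, then $\Theta_\rho(K)=0$. If $\Theta_\rho(K)=0$, then $K$ bounds a smooth $G$-surface.
\end{theorem}

\begin{proof}
Let $F$ be a $G$-surface, with exterior $E_F$. Use the longitude to identify its neighborhood with $F\times B^2$, and extend $\theta$ over this neighborhood by projection. The resulting map $\partial E_F\to BG$ agrees with $\bar\rho$ on $\pi_1(E_K)$ and on $\pi_1(F\times\{1\})$, which together generate $\pi_1(\partial E_F)$. As $BG$ is aspherical, the map extends over $E_F$. Thus $\theta$ extends over $B^4$.

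Conversely, extend $\theta$ over $B^4$, transversely to the center $0$ of the $2$-cell. The preimage of $0$ is a smooth oriented surface $Y$ with $\partial Y=K$. Since $KG\setminus\{0\}\simeq BG$, we obtain an extension $\varphi\colon\pi_1(B^4\setminus Y)\to G$ of $\rho$ with the following property:
\begin{itemize}
\item[$(*)$] $\varphi$ sends oriented meridians to conjugates of $m$, and it kills all loops in some push-off of $Y$.
\end{itemize}
(For the push-off, take the preimage of a point near $0$.) It remains to make $Y$ connected while preserving $(*)$.

Join two components of $Y$ by an arc. The arc determines oriented meridians $a,b$ of these components, based at its midpoint. The elements $\varphi(a)$ and $\varphi(b)$ are conjugate and $\varphi$ is onto, so by inserting a loop into the arc we can arrange that $\varphi(a)=\varphi(b)=:g$. By general position the arc is embedded. A thin ball $N$ around it meets $Y$ in two trivial disks. The group $\pi_1(N\setminus Y)$ is free on $a$ and $b$, so on this group $\varphi(\gamma)=g^{\lk(\gamma,Y\cap N)}$.

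Replace the two disks by an oriented annulus $R$, pushed in from $\partial N$, with the same boundary. By~(A) and Lemma~\ref{lem:glue}, the homomorphism $\gamma\mapsto g^{\lk(\gamma,R)}$ on $\pi_1(N\setminus R)$ glues to the restriction of $\varphi$ outside $N$. The disks and the annulus both induce the $0$-framing on each circle of the unlink $\partial R$, so the old push-off extends over $R$. The fundamental group of each component of the new push-off is generated by conjugates of loops in the old one. Hence $(*)$ persists, with one component fewer. Repeat until $Y$ is connected.
\end{proof}

\subsection{Taut groups}

A based group is \emph{taut} if no nontrivial element of $[G,G]$ commutes with $m$. For example, $D_n$ is taut when $n$ is odd and $m$ is a reflection.

\begin{corollary}\label{cor:taut}
Let $G$ be taut, and let $\rho\colon\pi_1(S^3\setminus K)\twoheadrightarrow G$ send a meridian to $m$. Then $K$ is a $G$-knot, and a surface as in Question~\ref{q} exists, in either category, if and only if $\Theta_\rho(K)=0$.
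\end{corollary}

\begin{proof}
A loop in the longitude of $K$, or of $F$, lies in the commutator subgroup and commutes with the meridian. Its image in $G$ is therefore trivial, and Theorem~\ref{thm:G} applies.
\end{proof}

\part*{Part II. Dihedral groups}

\section{The dihedral criterion}\label{sec:criterion}

In this section we state a stronger form of Theorem~\ref{thm:main} and prove that the congruence is necessary. From now on $n$ is odd and
\[
D_n=\langle u,t\mid u^2,\ t^n,\ utu^{-1}=t^{-1}\rangle .
\]
The powers of $t$ are \emph{rotations}, and the other elements are \emph{reflections}.

\subsection{Characteristic knots and the equivalent conditions}

\begin{definition}[\cite{CS}]\label{def:char}
An oriented simple closed curve $\beta\subseteq\mathring S$ is a \emph{mod~$n$ characteristic knot} if $[\beta]\in H_1(S)$ is primitive and $(V+V^T)[\beta]\equiv0\pmod n$. It \emph{corresponds to} $\rho$ if $\rho$ sends a meridian of $K$ to $u$ and
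\begin{equation}\label{eq:char}
\rho(\gamma)=t^{\lk(\gamma,\beta)}\qquad\text{for every loop }\gamma\text{ in }S^3\setminus S.
\end{equation}
\end{definition}

We will use only three facts about $\rho$ and $\beta$: formula~\eqref{eq:char} holds, meridians of $K$ map to reflections, and $[\beta]$ is primitive. The last implies that $\beta$ does not separate $S$.

\begin{theorem}\label{thm:equiv}
In the setting of Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}[(i)]
\item The congruence~\eqref{eq:cong} holds.
\item $\rho$ extends over a smooth, connected, oriented surface in $B^4$ with boundary $K$.
\item $\rho$ extends over a locally flat, connected surface $F$ with boundary $K$, orientable or not, in some compact, connected, oriented topological $4$-manifold $W$ with $\partial W=S^3$.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). We prove (iii)$\implies$(i) now, and (i)$\implies$(ii) in Section~\ref{sec:construct}. Theorem~\ref{thm:main} follows.

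\subsection{Proof that the congruence is necessary}

\begin{proof}[Proof of \textup{(iii)}$\implies$\textup{(i)}]
Form the closed manifold $Z=W\cup_{S^3}B^4$, oriented compatibly with $B^4$. It contains the closed, locally flat surface $\widehat F=F\cup S$. Let $C\subseteq B^4$ be a pushed-in Seifert surface for $\beta$.

By~\eqref{eq:char}, the extension of $\rho$ to $\pi_1(W\setminus F)$ and the homomorphism $\gamma\mapsto t^{\lk(\gamma,C)}$ on $\pi_1(B^4\setminus C)$ agree on $\pi_1(S^3\setminus S)$. Lemma~\ref{lem:glue}, with $P=S$, gives
\[
\varphi\colon\pi_1\bigl(Z\setminus(\widehat F\cup C)\bigr)\to D_n .
\]
It sends meridians of $C$ to $t^{\pm1}$, and meridians of the connected surface $\widehat F\setminus\beta$ to reflections.

\medskip
\emph{A closed surface in a double cover.} By~(B), the composite of $\varphi$ with $D_n\to\Z_2$ descends to $H_1(Z\setminus\widehat F)$. It defines a double cover $p\colon X\to Z$ branched along $\widehat F$, and $X$ is a closed oriented $4$-manifold.

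Since $B^4\setminus S$ is simply connected, $p^{-1}(C)$ consists of two copies $C_1,C_2$ of $C$ meeting along $\beta$. Near $\beta$, the triple $(Z,\widehat F,C)$ is $\beta\times\R\times\mathbb C$ with $\widehat F=\beta\times\R\times0$ and $C=\beta\times0\times\R_{\ge0}$. There $p$ squares the last coordinate, so $p^{-1}(C)=\beta\times0\times\R$. Thus
\[
T=C_1\cup(-C_2)
\]
is a closed, connected, oriented surface, lying smoothly in a smooth open subset of $X$.

\medskip
\emph{The class of $T$ is divisible by $n$.} The fundamental group of $X\setminus(T\cup p^{-1}\widehat F)$ is the subgroup $\varphi^{-1}\langle t\rangle$. On this subgroup $\varphi$ kills the meridians of $p^{-1}\widehat F$, because they map to squares of reflections. By~(B), it descends to a homomorphism $H_1(X\setminus T)\to\langle t\rangle\cong\Z_n$ which sends a meridian of $T$ to a generator. In the exact sequence
\[
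H_2(X)\longrightarrow H_2(X,X\setminus T)\cong\Z\longrightarrow H_1(X\setminus T),
\]
the first map is $y\mapsto y\cdot T$ and the second sends $1$ to a meridian. Hence $n$ divides $y\cdot T$ for every $y\in H_2(X)$. By Poincar\'e duality, $[T]=nz$ modulo torsion for some $z\in H_2(X)$. Therefore $n^2$ divides $T\cdot T$.

\medskip
\emph{The self-intersection of $T$.} Push $\beta$ to a parallel curve $\beta'$ in $S$, and extend this to a perturbation $C'$ of $C$ which is transverse to $C$. Then $C\cdot C'=\lk(\beta,\beta')=[\beta]^TV[\beta]$. The preimage of $C'$ is a perturbation of $T$, and it meets $T$ in the two lifts of each point of $C\cap C'$. The two lifts have the same sign, since on the second sheet both surfaces have their orientations reversed. So
\[
T\cdot T=2[\beta]^TV[\beta]=[\beta]^T(V+V^T)[\beta].\qedhere
\]
\end{proof}

\begin{remark}
As in~\cite{KO}, our surfaces are connected. Theorem~\ref{thm:main} remains true if $F$ is allowed closed components. Leave out of $\widehat F$ those components whose meridians map to rotations, and let $R_j$ be the components of their preimage in $X$. The $R_j$ are orientable and disjoint from $T$ and from one another. They have square zero, since they cover closed orientable surfaces in the $4$-ball. The same exact sequence shows that some class $[T]+\sum a_j[R_j]$ is divisible by $n$ modulo torsion, and its square is still $T\cdot T$.
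\end{remark}

\section{Constructing the surface}\label{sec:construct}

We now assume~\eqref{eq:cong} and prove condition (ii) of Theorem~\ref{thm:equiv}. We first untwist $\beta$. Then we cut $S$ along $\beta$ and cap off the two new boundary circles.

\subsection{Untwisting the characteristic knot}

On an oriented surface with at most one boundary component, every primitive homology class is represented by a simple closed curve~\cite[Proposition~6.2]{FM}.

\begin{lemma}\label{lem:untwist}
We may change $S$ and $\beta$, keeping~\eqref{eq:char} and the primitivity of $[\beta]$, so that $[\beta]^TV[\beta]=0$.
\end{lemma}

\begin{proof}
Since $n$ is odd, \eqref{eq:cong} gives $[\beta]^TV[\beta]=kn^2$ for some integer $k$. Add a trivial handle to $S$ inside a small ball which meets $S$ in a disk and misses $K\cup\beta$. The new surface $S'$ has Seifert matrix $V\oplus\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, with new basis elements $x,y$. The class
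\[
[\beta]+nx-kny
\]
is primitive and has self-linking number $kn^2-kn^2=0$. Represent it by a simple closed curve $\beta'\subseteq\mathring S'$.

The surface $S'$ separates the small ball. So any loop $\gamma$ in $S^3\setminus S'$ is homotopic, in the complement of $K\cup\beta$, to a loop which misses $S$: move each of its arcs in the ball to the boundary hemisphere containing the endpoints. Hence $\rho(\gamma)=t^{\lk(\gamma,\beta)}$. This equals $t^{\lk(\gamma,\beta')}$, because $[\beta']\equiv[\beta]\pmod n$ in $H_1(S')$.
\end{proof}

\subsection{The surface}

Choose $S$ and $\beta$ as in Lemma~\ref{lem:untwist}. Let $A$ be an annular neighborhood of $\beta$ in $\mathring S$, and put $L=\partial A$ and $S_0=S\setminus\mathring A$. The annulus $A$ gives $\beta$ its $0$-framing. Therefore $\beta$ has a Seifert surface $M$ with a thickening $M\times[-1,1]\subseteq S^3$, in the positive normal direction, such that $\partial M\times[-1,1]=A$. (The interior of $M$ may meet $S$.) Put $M_\pm=M\times\{\pm1\}$.

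In a collar $S^3\times[0,3]$ of $\partial B^4=S^3\times\{0\}$, define
\[
F=(K\times[0,1])\ \cup\ (S_0\times\{1\})\ \cup\ (L\times[1,2])\ \cup\ \bigl((M_-\cup M_+)\times\{2\}\bigr).
\]
This is a smooth surface with boundary $K$. Abstractly, it is the connected surface $S_0$ with two boundary circles capped by copies of $M$. So it is connected and orientable.

\subsection{The extension}\label{sec:extension}

\begin{proof}[Proof of \textup{(i)}$\implies$\textup{(ii)}]
Place the basepoint outside $S$ and outside $M\times[-1,1]$. Choose reflections $a,b$ with $ab=t$, and define
\[
\sigma\colon\pi_1(S^3\setminus L)\to D_n
\]
as follows. Travel along a loop, write $a$ at each crossing of $M_-$ and $b$ at each crossing of $M_+$, and multiply in order. A generic homotopy only inserts or deletes $aa$ or $bb$, so $\sigma$ is a well-defined homomorphism. It has three properties.
\begin{enumerate}[(a)]
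\item It kills every loop which misses $M_-\cup M_+$.
\item If $\gamma$ misses $A$, then $\sigma(\gamma)=t^{\lk(\gamma,\beta)}$. Indeed, each passage of $\gamma$ through $M\times[-1,1]$ contributes $ab=t$, $ba=t^{-1}$ or $1$, according as its intersection number with $M$ is $1$, $-1$ or $0$.
\item If $\gamma$ crosses $A$ once, then $\sigma(\gamma)$ is a reflection. Indeed, $\gamma$ crosses the closed surface $M_-\cup A\cup M_+$ an even number of times, so its word has odd length.
\end{enumerate}

We compare $\rho$ and $\sigma$ on $\pi_1(S^3\setminus S_0)$. The space $S^3\setminus S_0$ is the union of the connected set $S^3\setminus S$ and the connected two-sided surface $\mathring A$. Its group is therefore generated by $\pi_1(S^3\setminus S)$ and one loop $\delta$ which crosses $S$ exactly once, in $\mathring A$.

On $\pi_1(S^3\setminus S)$, the two homomorphisms agree by~\eqref{eq:char} and~(b). The element $\rho(\delta)$ is a reflection because $\lk(\delta,K)=\pm1$, and $\sigma(\delta)$ is a reflection by~(c). As $n$ is odd, any two reflections are conjugate by a rotation. Conjugating $a$ and $b$ by a rotation preserves $ab=t$, so we may assume $\sigma(\delta)=\rho(\delta)$. Now $\rho$ and $\sigma$ agree on $\pi_1(S^3\setminus S_0)$.

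Apply Lemma~\ref{lem:glue} twice. At level $2$, take $P=M_-\cup M_+$. By~(a), the homomorphism $\sigma$ on the group of $(S^3\setminus L)\times[1,2]$ glues to the trivial homomorphism on the group of the inner ball. At level $1$, take $P=S_0$. The result glues to $\rho$ on the group of $(S^3\setminus K)\times[0,1]$. We obtain an extension of $\rho$ to $\pi_1(B^4\setminus F)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:equiv} and~\ref{thm:main}.

\section{Applications and an example}\label{sec:app}

Other forms of the criterion given in~\cite[\S5]{KO} now follow quickly.

\begin{corollary}
The conditions of Theorem~\ref{thm:equiv} are also equivalent to each of the following.
\begin{enumerate}[(i), start=4]
\item $\Theta_\rho(K)=0$ in $\pi_3(KD_n)$.
\item $\rho$ extends over a connected non-orientable surface in $B^4$.
\item The lift of $\rho$ to $\Z_n\rtimes\Z$ extends over a connected oriented surface in $B^4$.
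\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:taut} gives (ii)$\iff$(iv), and each of (v) and (vi) implies (iii). Assume (ii). For (v), replace a small disk of $F$ by an unknotted M\"obius band. Its complement in a small ball has group $\Z_2$, generated by a meridian, so Lemma~\ref{lem:glue} applies. For (vi), note that $\Z_n\rtimes\Z$ is the fiber product of $D_n$ and $\Z$ over $\Z_2$, and pair the extension of $\rho$ with the linking number with $F$.
\end{proof}

\begin{remark}
The linking form version of the criterion in~\cite{KO} is a restatement of~\eqref{eq:cong}. Put $Q=V+V^T$. Classically, the first homology of the double branched cover of $K$ is $\operatorname{coker}Q$, with linking form $\pm x^TQ^{-1}y$. By~\eqref{eq:char}, the character defined by $\rho$ is $x\mapsto\frac1n[\beta]^Tx$. This is linking with $c=\pm\frac1nQ[\beta]$, and $\lk(c,c)=\pm\frac1{n^2}[\beta]^TQ[\beta]$ in $\mathbb Q/\Z$.
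\end{remark}

\begin{example}
Consider, as in~\cite[\S7.3]{KO}, the twist knot with Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&k\end{smallmatrix}\right)$, where $k\equiv2\pmod3$. The class $(-1,1)$ is represented by an unknotted mod~$3$ characteristic knot, and the left side of~\eqref{eq:cong} is $2k-4$.

For the trefoil, $k=-1$. An extension would give a class of square $-6$ which is divisible by $3$, so none exists. For the stevedore knot, $k=2$. No handle is needed and $M$ is a disk, so the surface of Section~\ref{sec:construct} is a slice disk.
\end{example}

\begin{thebibliography}{ARM}

\bibitem[ARM]{ARM} T. Annala, H. Rajam\"aki and M. M\"ott\"onen, \emph{Bordism invariants of colored links and topologically protected tricolorings}, arXiv:2301.09532.

\bibitem[ACT]{ACT} E. Artal Bartolo, J. I. Cogolludo and H. Tokunaga, \emph{Pencils and infinite dihedral covers of $\mathbb P^2$}, arXiv:math/0411506.

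\bibitem[CS]{CS} S. Cappell and J. Shaneson, \emph{Linking numbers in branched covers}, Contemp. Math. \textbf{35} (1984), 165--179.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[GL]{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[Gu]{Gu} M. A. Guti\'errez, \emph{Boundary links and an unlinking theorem}, Trans. Amer. Math. Soc. \textbf{171} (1972), 491--499.

\bibitem[KO]{KO} A. Kjuchukova and K. E. Orr, \emph{Extending quotients of knot groups over surfaces in $B^4$}, arXiv:2604.00460.

\bibitem[KM]{KM} A. Kricker and D. Moskovich, \emph{Surgery presentations of coloured knots and of their covering links}, arXiv:0805.2307.

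\bibitem[LW]{LW} R. A. Litherland and S. D. Wallace, \emph{Surgery description of colored knots}, arXiv:0709.1507.

\bibitem[Mo]{Mo} D. Moskovich, \emph{Surgery untying of coloured knots}, arXiv:math/0506541.

\bibitem[Ro]{Ro} V. A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem[To]{To} H. Tokunaga, \emph{On dihedral Galois coverings}, Canad. J. Math. \textbf{46} (1994), 1299--1317.

\end{thebibliography}

\end{document}
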